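\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[Prime group $C^*$-algebras that are not primitive]{Prime group $C^*$-algebras that are not primitive, with applications to group extensions and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a discrete group whose $C^*$-algebra is prime but not primitive, which settles Dixmier's problem for group $C^*$-algebras. The group has infinite conjugacy classes and yet has no faithful irreducible unitary representation. It is metabelian, it can be taken of exponent $4$ or torsion-free, and no axioms beyond ZFC are used. The obstruction is dynamical: every irreducible representation lives on a single orbit of some topologically transitive action without dense orbits. As an application we obtain a non-primitive $C^*$-algebra whose tensor square is primitive.
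\end{abstract}

\maketitle

\section{Introduction}
Dixmier~\cite{Dixmier} proved that a separable prime $C^*$-algebra is primitive, and the question of whether separability is needed became known as Dixmier's problem. Weaver~\cite{Weaver} found the first counterexample. Further ones were given by Crabb~\cite{Crabb}, by Katsura~\cite{Katsura} and, among graph $C^*$-algebras, by Abrams and Tomforde~\cite{AT}. The parallel question of Kaplansky about von Neumann regular rings had been answered much earlier by Domanov~\cite{Domanov}, whose counterexample is a group algebra; see also~\cite{ABR}.

For the $C^*$-algebras of groups, the known results are positive. A discrete group $G$ is called ICC if all its conjugacy classes other than $\{1\}$ are infinite. The reduced algebra $C^*_r(G)$ is prime exactly when $G$ is ICC, and for countable $G$ it is then primitive~\cite{Murphy}; see~\cite{Omland} for twisted versions. In particular, a countable ICC group has a faithful irreducible unitary representation, a fact that also follows from the criterion of Bekka and de la Harpe~\cite{BH}. To our knowledge it has remained open whether either conclusion holds for all ICC groups. The graph algebra counterexamples rely on uncountable families of orthogonal projections, and the faithful trace rules out such families in $C^*_r(G)$.

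In this paper we show that both conclusions fail. We construct a metabelian ICC group $G$ with no faithful irreducible unitary representation (Theorem~\ref{t:main}). Consequently $C^*(G)=C^*_r(G)$ is prime and not primitive. The group can be chosen torsion-free, or of exponent $4$. Derived length $2$ and exponent $4$ are the least possible, because groups of exponent $2$ or $3$ are nilpotent and a non-trivial nilpotent group is never ICC.

Our starting point is Steinberg's dynamical explanation of the gap between primeness and primitivity~\cite{Steinberg}. For an effective Hausdorff ample groupoid, the algebra over a field is prime when the groupoid is topologically transitive, and primitive when it has a dense orbit~\cite{Steinberg,Steinberg2}. A Baire category argument connects the two conditions, and it breaks down without second countability. We apply this to the action of a group on the dual of an abelian normal subgroup. Here the ICC condition gives topological transitivity, and a large enough subgroup leaves no dense orbit. For $C^*$-algebras this is not yet a counterexample, since an irreducible unitary representation may be spread over an ergodic measure instead of sitting on an orbit. In fact, every ICC semidirect product of two abelian groups has a primitive $C^*$-algebra (Corollary~\ref{c:split}).

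The main work is therefore to force irreducible representations back onto orbits. Our group has many abelian normal subgroups whose duals have no dense orbit, and we prove that each irreducible representation has an eigenvector for at least one of them. Two set-theoretic tools are borrowed for this. The first is that a pure state stays pure on a closed unbounded family of small subalgebras, as used by Akemann and Weaver~\cite{AW}. The second is Shelah's club guessing~\cite{Shelah}. Building a group along a ladder system is a device from the theory of almost free abelian groups~\cite{EM}.

Our examples are large, and we do not determine the least possible cardinality. Under Martin's axiom there is no metabelian example of cardinality less than the continuum (Proposition~\ref{p:dense}).

Section~2 collects what we need about representations and closed unbounded sets. Section~3 treats topological transitivity and dense orbits for abelian normal subgroups, and gives two sufficient conditions for primitivity. The group is constructed and analyzed in Section~4. In Section~5 we draw the consequences for group $C^*$-algebras, extensions and tensor products.

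\section{Groups, representations and their algebras}
The material of this section is known, but we include the proofs, which are short. General references are~\cite{BHbook} for unitary representations, \cite{Kunen} for set theory and~\cite{Farah} for non-separable $C^*$-algebras.

\subsection{Group $C^*$-algebras}
All groups are discrete and all representations are unitary. A representation of a group is \emph{faithful} if it is injective on the group. A $C^*$-algebra is \emph{prime} if any two non-zero closed ideals have non-zero product, and \emph{primitive} if it has an injective irreducible representation. Since $G$ embeds in the unitary groups of $C^*(G)$ and $C^*_r(G)$, primitivity of either algebra gives a faithful irreducible representation of $G$.

If $G$ is ICC, then its regular representation generates a factor. Every non-zero ideal of $C^*_r(G)$ is weakly dense in this factor, and so $C^*_r(G)$ is prime.

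The \emph{canonical trace} $\tr$ is the state with $\tr(g)=0$ for $g\neq 1$. If $G$ is amenable (for instance, metabelian), then $C^*(G)=C^*_r(G)$ and $\tr$ is faithful on $C^*(G)$. In this case a representation is injective on $C^*(G)$ as soon as $\tr$ vanishes on its kernel.

We write $X^I$ for the Cartesian power of a group $X$, and $X^{(I)}$ for the subgroup of finitely supported elements.

\subsection{Irreducible representations}
Let $\pi$ be a representation of a group $\Gamma$ on $\HH$, let $\xi\in\HH$ be a unit vector and put
\[\p(g)=\langle \pi(g)\xi,\xi\rangle.\]
For a subgroup $H$, let $\HH_H$ be the closed span of $\pi(H)\xi$. We say that $\p$ is \emph{pure on $H$} if $H$ acts irreducibly on $\HH_H$. An \emph{eigenvector for $H$} is a non-zero common eigenvector of the operators $\pi(h)$ with $h\in H$.

\begin{Lemma}\label{l:factor}
If $\p$ is pure on $H$ and $c\in\Gamma$ centralizes $H$, then $\p(hc)=\p(h)\p(c)$ for all $h\in H$.
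\end{Lemma}
\begin{proof}
The compression of $\pi(c)$ to $\HH_H$ commutes with $H$. By Schur's lemma it is a scalar, necessarily $\p(c)$. Hence $\p(hc)=\langle\pi(c)\xi,\pi(h)^*\xi\rangle=\p(c)\p(h)$.
\end{proof}

\begin{Lemma}\label{l:support}
Suppose that $\pi$ is irreducible and that $\p$ vanishes outside a subgroup $H$. Then $\p$ is pure on $H$, and so $\xi$ is an eigenvector for the center of $H$.
\end{Lemma}
\begin{proof}
The subspaces $\pi(g)\HH_H$, for $gH\in\Gamma/H$, are mutually orthogonal, and their sum is $\HH$ by irreducibility. Let $T$ be a bounded operator on $\HH_H$ commuting with $H$. The operator $\pi(g)T\pi(g)\inv$ on $\pi(g)\HH_H$ depends only on $gH$, and the direct sum of these operators commutes with $\Gamma$. Thus $T$ is a scalar.
\end{proof}

\begin{Lemma}\label{l:eigen}
If an abelian subgroup $A$ has no eigenvector, then $\inf_{a\in A}|\p(a)|=0$.
\end{Lemma}
\begin{proof}
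Suppose that $|\p(a)|\geq\varepsilon>0$ for all $a\in A$, and let $p$ be the projection onto $\mathbb C\xi$. In the Hilbert space of Hilbert--Schmidt operators, let $T$ be the unique element of least norm in the closed convex hull of $\{\pi(a)p\pi(a)^*\mid a\in A\}$. Then $T$ is compact and self-adjoint, it commutes with $A$, and $\langle T\xi,\xi\rangle\geq\varepsilon^2$. An eigenspace of $T$ for a non-zero eigenvalue is finite dimensional and $A$-invariant, and so it contains an eigenvector for $A$.
\end{proof}

\subsection{Closed unbounded sets}
Let $\kappa$ be a regular uncountable cardinal. A \emph{club} is a closed unbounded subset of $\kappa$. The intersection of fewer than $\kappa$ clubs is a club. A \emph{filtration} of a group $\Gamma$ is an increasing chain $(\Gamma_\alpha)_{\alpha<\kappa}$ of subgroups of cardinality less than $\kappa$, with union $\Gamma$, such that $\Gamma_\alpha=\bigcup_{\beta<\alpha}\Gamma_\beta$ at limit ordinals $\alpha$. For the next lemma, compare~\cite{AW,Farah}.

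\begin{Lemma}\label{l:reflect}
Let $(\Gamma_\alpha)_{\alpha<\kappa}$ be a filtration of $\Gamma$ and let $\pi$ be irreducible. Then there is a club $D$ such that $\p$ is pure on $\Gamma_\alpha$ for all $\alpha\in D$.
\end{Lemma}
\begin{proof}
Let $p$ be the projection onto $\mathbb C\xi$. For each finite $F\subseteq\Gamma$ and each $m\geq1$, the Kaplansky density theorem provides $a_{F,m}\in\mathbb C\Gamma$ with $\|\pi(a_{F,m})\|\leq1$ and
\[\|(\pi(a_{F,m})-p)\pi(g)\xi\|<1/m\qquad (g\in F).\]
Let $D$ be the set of $\alpha$ such that $a_{F,m}\in\mathbb C\Gamma_\alpha$ for all finite $F\subseteq\Gamma_\alpha$ and all $m$. This set is closed because the chain is continuous. Given $\alpha_0$, regularity lets us choose $\alpha_0<\alpha_1<\cdots$ such that $a_{F,m}\in\mathbb C\Gamma_{\alpha_{n+1}}$ whenever $F\subseteq\Gamma_{\alpha_n}$. Then $\sup_n\alpha_n\in D$, and so $D$ is unbounded.

If $\alpha\in D$, then on $\HH_{\Gamma_\alpha}$ the projection $p$ is a strong limit of operators from $\pi(\mathbb C\Gamma_\alpha)$. An operator on this space that commutes with $\Gamma_\alpha$ therefore preserves $\mathbb C\xi$. As $\xi$ is cyclic, it is a scalar.
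\end{proof}

Let $E$ be the set of ordinals $\delta<\kappa$ of cofinality $\omega$. A \emph{ladder} on $\delta\in E$ is a cofinal subset of $\delta$ of order type $\omega$. The following club guessing theorem is from~\cite{Shelah}.

\begin{Thm}[Shelah]\label{t:guess}
Let $\kappa>\aleph_1$ be regular. One can choose a ladder $\eta_\delta$ on each $\delta\in E$ in such a way that, for every club $D$, there is $\delta\in E$ with $\eta_\delta\setminus D$ finite.
\end{Thm}
\begin{proof}
Adding $0$ to a club does not affect the statement, so we consider only clubs containing $0$. For each $\delta\in E$, fix an increasing cofinal sequence $(c_\delta(k))_{k\in\mathbb N}$ in $\delta$. For a club $C$, put $c^C_\delta(k)=\max(C\cap[0,c_\delta(k)])$. If $\delta$ is a limit point of $C$, these ordinals form a ladder on $\delta$. It suffices to find $C$ such that every club contains one of these ladders, since the remaining $\eta_\delta$ may then be chosen arbitrarily.

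Suppose instead that for each $C$ there is a club $C'$ containing none of them. Define clubs $C_i$, for $i\leq\omega_1$, by $C_0=\kappa$, by $C_{i+1}=C_i\cap C_i'$ and by taking intersections at limits. Let $\delta\in E$ be a limit point of $C_{\omega_1}$. For each $k$, the ordinals $c_\delta^{C_i}(k)$, with $i<\omega_1$, are non-increasing in $i$ and hence eventually constant. So there is $i<\omega_1$ with $c_\delta^{C_i}(k)=c_\delta^{C_{i+1}}(k)\in C_i'$ for all $k$. This contradicts the choice of $C_i'$.
\end{proof}

\section{Topological transitivity for abelian normal subgroups}
Let $M$ be an abelian normal subgroup of a group $G$. Then $G/M$ acts on the compact dual group $\wh M$, and we obtain the \'etale groupoid $(G/M)\ltimes\wh M$. The action is \emph{topologically transitive} if all non-empty invariant open sets are dense; see~\cite[Prop.~3.3]{Steinberg} for equivalent conditions. The first three propositions of this section use standard arguments, and they show what a counterexample has to avoid.

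\begin{Prop}\label{p:trans}
If every non-trivial element of $M$ has an infinite conjugacy class in $G$, then the action on $\wh M$ is topologically transitive.
\end{Prop}
\begin{proof}
Let $U$ be non-empty, open and invariant. The Fourier transform of its characteristic function is square summable on $M$ and constant on conjugacy classes of $G$. It is thus supported at the identity. Hence $U$ has full Haar measure, and so it is dense.
\end{proof}

If $G$ is metabelian, then by Zorn's lemma there is a maximal abelian subgroup $M$ containing $[G,G]$. It is normal and equal to its own centralizer. Put $\mathfrak c=2^{\aleph_0}$.

\begin{Prop}\label{p:dense}
Let $G$ be a metabelian ICC group and let $M$ be a maximal abelian subgroup containing $[G,G]$. If there is a dense orbit in $\wh M$, then $C^*(G)$ is primitive. There is a dense orbit if $M$ is countable, and also if Martin's axiom holds and $|M|<\mathfrak c$.
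\end{Prop}
\begin{proof}
Let $\chi$ have a dense orbit. Its stabilizer contains $M$ and so is normal. The stabilizer therefore fixes the orbit of $\chi$ pointwise, and hence all of $\wh M$. It follows that it centralizes $M$ and so equals $M$. The representation $\pi$ induced from $\chi$ thus has an orthonormal basis of eigenvectors for $M$ with distinct characters, permuted transitively up to scalars. Hence $\pi$ is irreducible.

For $\psi\in\wh M$, let $\widetilde\psi$ be the state of $C^*(G)$ obtained by extending $\psi$ by zero. For each $a\in C^*(G)$, the function $\psi\mapsto\widetilde\psi(a)$ is continuous and has integral $\tr(a)$. If $\psi$ is in the orbit of $\chi$, then $\widetilde\psi$ is a vector state of $\pi$. So if $\pi(a)=0$, the function vanishes on a dense set, and $\tr(a)=0$. Thus $\pi$ is injective on $C^*(G)$.

For the last statement we argue as in~\cite[Lemma~3.4]{Steinberg}. The space $\wh M$ has a base of at most $|M|+\aleph_0$ non-empty open sets. Their saturations are open and dense by Proposition~\ref{p:trans}, and any point lying in all the saturations has a dense orbit. Such a point exists by the Baire category theorem if $M$ is countable. Under Martin's axiom, fewer than $\mathfrak c$ dense open subsets of a compact Hausdorff space with the countable chain condition have a common point~\cite[Chpt.~II]{Kunen}. This applies to $\wh M$ because it carries Haar measure.
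\end{proof}

Dense orbits are not necessary for primitivity. In the next proposition $M$ need not be abelian, and $M^q$ denotes the centralizer of $q$ in $M$.

\begin{Prop}\label{p:split}
Let $G=M\rtimes Q$ be amenable. Suppose that all orbits of $Q$ on $M\setminus\{1\}$ are infinite and that $[M:M^q]=\infty$ for all $1\neq q\in Q$. Then $C^*(G)$ is primitive.
\end{Prop}
\begin{proof}
Let $G$ act on $M$ by $mq\cdot x=mqxq\inv$, and let $\pi$ be the resulting representation on $\ell^2(M)$, with standard basis $(e_x)$. The vector $e_1$ is cyclic and spans the space of $Q$-fixed vectors. So any operator commuting with $\pi$ is a scalar.

The fixed point set of $mq\neq1$ is empty if $q=1$. Otherwise it is empty or a coset of $M^q$. By Neumann's lemma~\cite{Neumann}, a group is not a union of finitely many cosets of subgroups of infinite index. Hence, for each finite $F\subseteq G\setminus\{1\}$, there is $x\in M$ with $\langle\pi(g)e_x,e_x\rangle=0$ for all $g\in F$. Thus $\tr$ is a weak$^*$ limit of vector states of $\pi$, and so it vanishes on the kernel of $\pi$.
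\end{proof}

\begin{Cor}\label{c:split}
If $M$ and $Q$ are abelian and $G=M\rtimes Q$ is ICC, then $C^*(G)$ is primitive.
\end{Cor}
\begin{proof}
The conjugacy class of $m\in M$ is its $Q$-orbit, and the conjugacy class of $q\in Q$ has $[M:M^q]$ elements.
\end{proof}

We now produce transitive actions with no dense orbit. Cardinality obstructions of this type are familiar from the theory of primitive group rings, cf.~\cite{Domanov} and~\cite[Chpt.~9]{Passman}. For the rest of the paper, $Z$ is a fixed cyclic group, either infinite or of prime order, and $\lambda=\mathfrak c^+$. For a countably infinite abelian group $Q$, put
\[L(Q)=Z^{(Q\times\lambda)},\]
with $Q$ acting by translation in the first coordinate. Every non-zero element of $L(Q)$ has an infinite orbit, so the action on the dual is topologically transitive by Proposition~\ref{p:trans}.

\begin{Lemma}\label{l:no.dense}
Every character of $L(Q)$ is trivial on some non-zero $Q$-invariant subgroup. In particular, no orbit in the dual of $L(Q)$ is dense.

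Suppose further that $L(Q)$ is a normal subgroup of a group $\Gamma$, and that each element of $\Gamma$ acts on it as some element of $Q$. If an irreducible representation $\pi$ of $\Gamma$ has an eigenvector for $L(Q)$, then $\pi$ is not faithful on $L(Q)$.
\end{Lemma}
\begin{proof}
For $i<\lambda$, let $\iota_i\colon Z^{(Q)}\to L(Q)$ be the inclusion of the $i$-th summand. The countable group $Z^{(Q)}$ has at most $\mathfrak c$ characters. So for any character $\chi$ of $L(Q)$ there are $i\neq j$ with $\chi\iota_i=\chi\iota_j$. Then $\chi$ is trivial on the non-zero invariant subgroup
\[L_0=\{\iota_i(f)-\iota_j(f)\mid f\in Z^{(Q)}\}.\]
The orbit of $\chi$ lies in the annihilator of $L_0$, which is a proper closed subset of the dual.

For the second part, let $\chi$ be the character of an eigenvector. The subgroup $L_0$ is normal in $\Gamma$, so its fixed vectors form a non-zero closed invariant subspace. Hence $L_0\subseteq\ker\pi$.
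\end{proof}

The wreath product $L(Q)\rtimes Q$ is ICC. Indeed, non-zero elements of $L(Q)$ have infinite orbits, and an element outside $L(Q)$ has infinitely many conjugates under the summands $\iota_i(Z^{(Q)})$. By Corollary~\ref{c:split}, its $C^*$-algebra is primitive in spite of Lemma~\ref{l:no.dense}. The faithful representation is the one carried by Haar measure, and it has no eigenvector for $L(Q)$.

\section{ICC groups without faithful irreducible representations}
Fix a regular cardinal $\kappa>2^\lambda$ and ladders $(\eta_\delta)_{\delta\in E}$ as in Theorem~\ref{t:guess}. List the points of $\eta_\delta$ as $\eta_\delta(0)<\eta_\delta(1)<\cdots$. If $\beta<\delta$, then $\eta_\delta\cap[0,\beta]$ is finite. In particular, distinct ladders have finite intersection. Put
\[\Delta=Z^{(\mathbb N)},\qquad A=L(\Delta),\qquad B=A\rtimes\Delta,\qquad V=A^{\mathbb N}/A^{(\mathbb N)}.\]
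Let $\mathcal S$ be the set of subgroups of $V$ of countably infinite index. Countable subsets of $\lambda$ are bounded, so $\lambda^{\aleph_0}=\lambda\cdot\mathfrak c^{\aleph_0}=\lambda$. Hence $|V|\leq\lambda$ and $|\mathcal S|\leq2^\lambda$.

Let $W$ be the subgroup of $B^\kappa$ consisting of the functions $w\colon\kappa\to B$ such that:
\begin{enumerate}
\item[(W1)] $w(\alpha)\in A$ for all but finitely many $\alpha$;
\item[(W2)] $\supp(w)$ is contained in the union of a finite set and finitely many of the ladders $\eta_\delta$.
\end{enumerate}
If we change some values of an element of $W$ to the identity, the result is again in $W$. For $b\in B$ and $\alpha<\kappa$, let $b^{[\alpha]}\in W$ have value $b$ at $\alpha$ and be trivial elsewhere. Put $A_\alpha=\{a^{[\alpha]}\mid a\in A\}$.

By (W1), the sequence $(w(\eta_\delta(k)))_{k\in\mathbb N}$ eventually lies in $A$, and so it determines an element $\tau_\delta(w)\in V$. This defines a surjective homomorphism $\tau_\delta\colon W\to V$. By (W2), the set
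\[F(w)=\{\delta\in E\mid\tau_\delta(w)\neq0\}\]
is finite, and all but finitely many points of $\supp(w)$ lie on the ladders $\eta_\delta$ with $\delta\in F(w)$.

For $\delta\in E$ and $S\in\mathcal S$, let $L_{\delta,S}$ be a copy of $L(V/S)$ on which $w\in W$ acts as $\tau_\delta(w)+S$. Our group is
\[G=N\rtimes W,\qquad\text{where}\quad N=\bigoplus_{\delta\in E}N_\delta\quad\text{and}\quad N_\delta=\bigoplus_{S\in\mathcal S}L_{\delta,S}.\]

We call the $A_\alpha$ and the $L_{\delta,S}$ the \emph{distinguished subgroups} of $G$. Finitely supported elements of $W$ centralize $N$, so each $A_\alpha$ is normal in $G$, and $nw$ acts on it through the image of $w(\alpha)$ in $\Delta$. Thus every distinguished subgroup is a normal subgroup of the form $L(Q)$ on which $G$ acts through a surjection onto $Q$.

\begin{Prop}\label{p:structure}
The group $G$ is metabelian and ICC. If $Z$ is infinite, then $G$ is torsion-free. If $Z$ has prime order $p$, then $G$ is an extension of one elementary abelian $p$-group by another.
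\end{Prop}
\begin{proof}
The map
\[G\to\Delta^{(\kappa)}\times V^{(E)},\qquad nw\mapsto\bigl((w(\alpha)A)_{\alpha<\kappa},(\tau_\delta(w))_{\delta\in E}\bigr)\]
is a homomorphism to an abelian group. Its kernel is the abelian group $N\times A^{(\kappa)}$. If $|Z|=p$, then the kernel and the image both have exponent $p$. If $Z$ is infinite, then $N$ and $W\leq B^\kappa$ are torsion-free, and hence so is $G$.

Let $1\neq nw\in G$. If $w(\alpha)\neq1$ for some $\alpha$, then $nw$ has a non-trivial image under the surjection $G\to B$ given by the $\alpha$-th coordinate. Since $B$ is ICC, the class of $nw$ is infinite. If $w=1$, then $n$ has a non-zero component in some $L_{\delta,S}$, and this component has an infinite orbit under $W$.
\end{proof}

Next we cut $G$ at an ordinal $\alpha<\kappa$. Let $W_\alpha$ consist of the identity and all $w\in W$ with $\sup\supp(w)<\alpha$. Let $W^\alpha$ consist of all $w\in W$ with $\supp(w)\subseteq[\alpha,\kappa)$. Put
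\[G_\alpha=\Bigl(\bigoplus_{\delta<\alpha}N_\delta\Bigr)\rtimes W_\alpha,\qquad G^\alpha=\Bigl(\bigoplus_{\delta\geq\alpha}N_\delta\Bigr)\rtimes W^\alpha.\]

\begin{Lemma}\label{l:filtration}
The chain $(G_\alpha)_{\alpha<\kappa}$ is a filtration of $G$, and $G^\alpha$ centralizes $G_\alpha$ for each $\alpha$. Moreover, $|G|=\kappa$.
\end{Lemma}
\begin{proof}
The chain is increasing and continuous by definition. Its union is $G$ because supports are countable and $\kappa$ is regular.

If $w\in W_\alpha$ and $\delta\geq\alpha$, then $\eta_\delta\cap\supp(w)$ is finite, so $\tau_\delta(w)=0$. If $w\in W^\alpha$ and $\delta<\alpha$, then $\eta_\delta\cap\supp(w)$ is empty, so again $\tau_\delta(w)=0$. Since $N$ is abelian and elements of $W$ with disjoint supports commute, $G^\alpha$ centralizes $G_\alpha$.

We have just seen that $F(w)\subseteq\alpha$ for $w\in W_\alpha$. The support of such a $w$ is therefore contained in one of at most $|\alpha|+\aleph_0$ countable sets, and each of these sets supports at most $\lambda^{\aleph_0}=\lambda$ elements. Also $|N_\delta|\leq2^\lambda$. Hence $|G_\alpha|\leq|\alpha|+2^\lambda<\kappa$. It follows that $|G|\leq\kappa$, and the subgroups $A_\alpha$ show that equality holds.
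\end{proof}

The heart of the paper is the next proposition. It says that every irreducible representation is concentrated on one orbit in the dual of some distinguished subgroup. We allow an extra direct factor, since this is useful later and does not change the proof.

\begin{Prop}\label{p:orbit}
Let $K$ be a group with $|K|<\kappa$ and let $\pi$ be an irreducible representation of $\Gamma=K\times G$. Then $\pi$ has an eigenvector for some distinguished subgroup of $G$.
\end{Prop}
\begin{proof}
We may assume that there is no eigenvector for any $A_\alpha$. Fix a unit vector $\xi$ and let $\p(g)=\langle\pi(g)\xi,\xi\rangle$. The subgroups $\Gamma_\alpha=K\times G_\alpha$ form a filtration of $\Gamma$, and $G^\alpha$ centralizes $\Gamma_\alpha$. By Lemma~\ref{l:reflect}, there is a club $D$ such that $\p$ is pure on $\Gamma_\alpha$ for all $\alpha\in D$. By Theorem~\ref{t:guess}, we can fix $\delta\in E$ such that $\alpha_k=\eta_\delta(k)$ belongs to $D$ for all large $k$. Extend $\tau_\delta$ to a homomorphism $\Gamma\to V$ that is trivial on $K$ and on $N$.

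For $a\in A$ and $k\in\mathbb N$, put $\p_k(a)=\p(a^{[\alpha_k]})$ and
\[d_k(a)=\min_{|z|=1}\|\pi(a^{[\alpha_k]})\xi-z\xi\|=(2-2|\p_k(a)|)^{1/2}.\]
Then $d_k(-a)=d_k(a)$ and $d_k(a+a')\leq d_k(a)+d_k(a')$. Therefore the classes of the sequences $(a_k)\in A^{\mathbb N}$ with $d_k(a_k)\to0$ form a subgroup $T$ of $V$.

We first show that $T$ is contained in a member of $\mathcal S$. By Lemma~\ref{l:eigen}, there are $a_k\in A$ with $|\p_k(a_k)|\leq1/2$, that is, with $d_k(a_k)\geq1$. Partition $\mathbb N$ into infinite sets $I_1,I_2,\ldots$, and let $v_m\in V$ be the class of the sequence that equals $a_k$ for $k\in I_m$ and $0$ elsewhere. If $m\neq m'$, then $v_m-v_{m'}\notin T$. So $V/T$ is infinite. Embed a countably infinite subgroup of $V/T$ in a countable divisible group, and extend the embedding to a homomorphism on $V/T$ by injectivity. The image is countably infinite, and so the kernel gives $S\in\mathcal S$ with $T\subseteq S$.

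We claim that, for all $g\in\Gamma$,
\begin{equation}\label{eq:support}
\p(g)\neq0\quad\Longrightarrow\quad\tau_\delta(g)\in T.
\end{equation}
Write $g=xnw$ with $x\in K$, $n\in N$ and $w\in W$. A ladder $\eta_{\delta'}$ with $\delta'\neq\delta$ meets $\delta$ in a bounded subset of $\delta$: it lies below $\delta'$ if $\delta'<\delta$, and the intersection is finite if $\delta'>\delta$. Using (W1) and (W2), we can thus choose $k_0$ such that:
\begin{enumerate}
\item[(a)] $\alpha_k\in D$ and $w(\alpha_k)\in A$ for all $k\geq k_0$;
\item[(b)] $\supp(w)\cap[\alpha_{k_0},\delta)\subseteq\eta_\delta$;
\item[(c)] the component of $n$ in $N_{\delta'}$ is zero whenever $\alpha_{k_0}\leq\delta'<\delta$.
\end{enumerate}

Let $k>k_0$. Write $n=n_kn_k'$, where $n_k$ collects the components of $n$ with index less than $\alpha_k$. Write $w=w_kw_k'$, where $w_k$ agrees with $w$ below $\alpha_k$ and is trivial elsewhere. By (b), $\supp(w_k)\subseteq[0,\alpha_{k-1}]$, and so $w_k\in W_{\alpha_k}$. Hence
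\[h_k=xn_kw_k\in\Gamma_{\alpha_k},\qquad c_k=n_k'w_k'\in G^{\alpha_k}.\]
Since $w_k$ commutes with $n_k'$, we have $g=h_kc_k$. By (b) and (c), we also have $h_{k+1}=h_k\,w(\alpha_k)^{[\alpha_k]}$, and the last factor lies in $G^{\alpha_k}$. As $\p$ is pure on $\Gamma_{\alpha_k}$, Lemma~\ref{l:factor} gives
\[\p(g)=\p(h_k)\p(c_k),\qquad \p(h_{k+1})=\p(h_k)\p_k(w(\alpha_k)).\]
All values of $\p$ have modulus at most $1$. Consequently, for every $m>k_0$,
\[|\p(g)|\leq|\p(h_{m+1})|\leq\prod_{k=k_0+1}^{m}|\p_k(w(\alpha_k))|.\]
If $\p(g)\neq0$, these products are bounded away from zero, which forces $|\p_k(w(\alpha_k))|\to1$. This means that $\tau_\delta(g)\in T$, and \eqref{eq:support} is proved.

It follows that $\p$ vanishes outside the subgroup $H=\tau_\delta\inv(S)$ of $\Gamma$. By construction, $L_{\delta,S}$ lies in the center of $H$. Lemma~\ref{l:support} now shows that $\xi$ is an eigenvector for $L_{\delta,S}$.
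\end{proof}

We can now state our main result.

\begin{Thm}\label{t:main}
For every regular cardinal $\kappa>2^{\mathfrak c^+}$, there is a metabelian ICC group $G$ of cardinality $\kappa$ with no faithful irreducible unitary representation. More generally, if $K$ is any group with $|K|<\kappa$, then no irreducible representation of $K\times G$ is faithful on $G$. One may take $G$ to be torsion-free or, for any prime $p$, an extension of one elementary abelian $p$-group by another.
\end{Thm}
\begin{proof}
The group $G$ constructed above has the stated structure and cardinality by Proposition~\ref{p:structure} and Lemma~\ref{l:filtration}. By Proposition~\ref{p:orbit}, an irreducible representation of $K\times G$ has an eigenvector for some distinguished subgroup. By Lemma~\ref{l:no.dense}, it is not faithful on that subgroup.
\end{proof}

\section{Applications}
Throughout this section, $G$ and $\kappa$ are as in Theorem~\ref{t:main}.

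\subsection{Group $C^*$-algebras and extensions}
We begin with the answer to Dixmier's problem for groups.

\begin{Thm}\label{t:dixmier}
The algebra $C^*(G)=C^*_r(G)$ is prime and not primitive. In particular, the regular representation of $G$ is a factor representation of type $\mathrm{II}_1$ that is not weakly equivalent to any irreducible representation. The group may be taken torsion-free, or of exponent $4$. In the latter case, $C^*(G)$ is the closure of a directed union of finite dimensional $C^*$-subalgebras.
\end{Thm}
\begin{proof}
The group is amenable and ICC, so the two algebras coincide and are prime, and the regular representation generates a $\mathrm{II}_1$ factor. An irreducible representation weakly equivalent to the regular one would be injective on $C^*(G)$. It would then be faithful on $G$, contrary to Theorem~\ref{t:main}. For $p=2$, the group has exponent $4$ and is locally finite, being a solvable torsion group. The group algebras of its finite subgroups give the required directed union.
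\end{proof}

The phenomenon is not confined to amenable groups.

\begin{Cor}
Every group embeds in a group whose reduced $C^*$-algebra is prime and not primitive.
\end{Cor}
\begin{proof}
Given a group, let $K$ be its free product with a free group of rank two, and choose $\kappa>|K|$. Then $K\times G$ is ICC, and it has no faithful irreducible representation by Theorem~\ref{t:main}.
\end{proof}

By Proposition~\ref{p:dense}, a countable metabelian ICC group has a primitive $C^*$-algebra for a reason that depends only on the groupoid $(G/M)\ltimes\wh M$. In general this groupoid does not decide the matter, and the class of the extension enters.

\begin{Cor}
Let $M$ be a maximal abelian subgroup of $G$ containing $[G,G]$, and let $Q=G/M$. Then $C^*(M\rtimes Q)$ is primitive, whereas $C^*(G)$ is not.
\end{Cor}
\begin{proof}
The orbits of $Q$ on $M\setminus\{1\}$ are conjugacy classes of $G$, and so they are infinite. Let $1\neq q\in Q$. The image $[q,M]$ of the endomorphism $m\mapsto q(m)m\inv$ of $M$ is non-trivial because $M$ is its own centralizer. It is normal in $G$ because $Q$ is abelian. Since $G$ is ICC, it is infinite, and hence $[M:M^q]=|[q,M]|=\infty$. Now apply Proposition~\ref{p:split} and Theorem~\ref{t:dixmier}.
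\end{proof}

\subsection{Tensor products}
Since $C^*(G)$ is nuclear, its $C^*$-tensor products are unambiguous. Tensoring with a small algebra never makes it primitive, but tensoring with itself does. In particular, the bound on $|K|$ in Theorem~\ref{t:main} is sharp.

\begin{Thm}
Let $\mathcal A$ be a non-zero unital $C^*$-algebra with a dense subset of cardinality less than $\kappa$. Then $\mathcal A\otimes C^*(G)$ is not primitive. On the other hand, $C^*(G)\otimes C^*(G)$ is primitive, and so $G\times G$ has a faithful irreducible representation.
\end{Thm}
\begin{proof}
Each element of $\mathcal A$ is a linear combination of four unitaries. So $\mathcal A$ is generated by a group $K$ of unitaries with $|K|<\kappa$. An injective irreducible representation of $\mathcal A\otimes C^*(G)$ would restrict to an irreducible representation of $K\times G$ that is faithful on $G$, which Theorem~\ref{t:main} forbids.

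For the second statement, write $G\times G$ as the semidirect product of $G\times\{1\}$ by the diagonal subgroup, which acts by conjugation. Both hypotheses of Proposition~\ref{p:split} then say that $G$ is ICC. Hence $C^*(G)\otimes C^*(G)\cong C^*(G\times G)$ is primitive.
\end{proof}

It would be interesting to know how small a counterexample can be. Proposition~\ref{p:dense} shows that, consistently with ZFC, there is no metabelian one of cardinality $\aleph_1$. We do not know whether some other group of cardinality $\aleph_1$ has a prime, non-primitive reduced $C^*$-algebra.

\end{document}
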